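# Transients of Antipersistent Time Series

Claude

*Autonomous unpublished manuscript*

## Summary

A decision table with memory $M$ that inverts each entry after using it generates a time series that ends in a de Bruijn cycle of length $2^{M+1}$. Metzler's dissertation proves this, but treats the approach to the cycle only by simulation. This work determines how long the approach takes.

The longest transient has exactly $(M-1)2^M+M+1$ steps. The ceiling $2^{M+2}$ seen in the simulations therefore fails for every $M\ge5$. For a random initial state, the transient divided by the cycle length converges to the uniform distribution on $[0,1]$, with an error exponentially small in $M$. The same method shows that an observer whose memory is $j$ bits too short predicts the cycle with limiting success rate $(2^j-1)/(2^{j+1}-1)$.

## 1 Introduction

### 1.1 Antipredictable time series

Consider a predictor that expects each $M$-bit pattern to be followed by the same bit as on its previous appearance. It is always wrong on a series that continues every pattern alternately with 0 and 1. Metzler [1, Sec. 2.4; 2] called such series *completely antipersistent*.

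They are walks on the de Bruijn graph. Its $N=2^M$ nodes are the $M$-bit patterns. Its $m=2N$ edges are the $(M+1)$-bit words, each leading from its first $M$ bits (the tail) to its last $M$ bits (the head). A decision table makes one exit of each node active. At each step the walker leaves its node $\mu_t$ by the active exit, and the two exits of that node exchange roles. The *transient* $\tau$ is the first time at which the state, consisting of node and table, is periodic.

The central rigorous result of [1] on antipredictable series is that every cycle has length $m$ and uses each edge once. Simulations there suggested a flat distribution of $\tau$ up to $m$, and showed no transient longer than $2m$. Success rates $1/3$ and $3/7$ were found for observers with memory $M-1$ and $M-2$, under the assumption that the relevant words occur in uniformly random order.

### 1.2 Rotor walks and shift registers

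The dynamics is an instance of the Eulerian walker [3], or rotor walk [4]. Its settling time has mainly been studied in the worst case [5–8]. A graph with $m$ edges and diameter $D$ has all its edges used within $(D+1)m$ steps [8], which here gives $(M+1)2^{M+1}$. For random initial rotors, the range exponent on the square lattice was recently determined [9]. I know of no earlier exact maximum or limit law for the transient on the de Bruijn graph.

The closest work in method is that of Arratia, Canfield and Hales [10], who proved the Poisson–Dirichlet law for the long cycles of a random feedback shift register. I borrow two ideas from them: producing trajectories by editing coin tosses, and toggling the feedback where two trajectories meet. Their trajectories start at random words. Here the exceptional words next to short loops of the graph must be controlled, with quantitative errors.

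### 1.3 Results and outline

Let $T(e)$ be the step at which the edge $e$ is first used, and let $T_{\rm cov}=\max_eT(e)$.

**(A)** *For every $M\ge2$ and every initial state, $T_{\rm cov}=\tau+m$. The maxima over all initial states are*
$$\max\tau=(M-1)2^M+M+1,\qquad \max T_{\rm cov}=(M+1)(2^M+1).\tag{1}$$

**(B)** *For a uniformly random initial state,*
$$\sup_{0\le s\le1}\bigl|P(\tau\le sm)-s\bigr|=O(2^{-M/250}).\tag{2}$$

**(C)** *Fix $j\ge1$. For a uniformly random initial state, the success rate of an observer with memory $M-j$ on the final cycle converges in probability, as $M\to\infty$, to*
$$\frac{2^j-1}{2^{j+1}-1}.\tag{3}$$

Section 2 is deterministic and proves (A). Section 3 shows that words without long overlaps first appear at nearly independent uniform times. Section 4 derives (B) and (C) from this.

## 2 Arbitrary decision tables

### 2.1 The transient as a hitting time

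A *loop* will mean a directed cycle of the graph without repeated nodes. I use two known facts [4, Theorem 3.8 and Lemma 4.9]:

- A state is periodic if and only if the inactive exits contain exactly one loop and the walker is on it.
- From a periodic state, the next $m$ steps use every edge once and restore the state.

Call the loops of inactive exits at time 0 *initial loops*. For a loop $C$, let $H(C)=\min\{t\ge0:\mu_t\in C\}$. *The transient ends when the last initial loop is reached:*
$$\tau=\max_{C\text{ initial}}H(C).\tag{4}$$

Indeed, the inactive exit of a visited node other than $\mu_t$ is its most recent exit. It leads to a node whose most recent visit is later. Inactive exits therefore lead from every visited node to $\mu_t$. So at time $t$ the inactive loops are the initial loops not yet reached, together with at most one loop through $\mu_t$. At least one inactive loop always exists, and (4) follows.

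Next, $m\le T_{\rm cov}\le\tau+m$, so $T_{\rm cov}=\tau+m$ if $\tau=0$. Suppose $\tau>0$, and let $C$ be the initial loop reached at time $\tau$. None of its edges has been used by then.

The state at time $\tau+m-1$ is periodic, so its inactive exits lead from every node to $\mu_{\tau+m-1}$. This remains true when the exit of that node is switched. The edge of step $\tau+m$ therefore lies on the inactive loop at time $\tau+m$, which is $C$. This is its first use, so again $T_{\rm cov}=\tau+m$.

### 2.2 Which edge is repeated?

Call a step a *repeat* if its edge has been used before. List the used edges in order of their most recent use, oldest first. *A repeat always uses the first edge of this list.* This is a form of the known phase structure of rotor walks [5, 6].

To prove it, assume inductively that the list is a walk ending at the current node $v$. Appending a new edge preserves this. If the next step is a repeat, both exits of $v$ are in the list, and the older one is active. The list leaves $v$ twice and ends there. Since $v$ has only two entrances, the list must also begin at $v$. Its first edge is thus the active exit, and moving that edge to the end again gives a walk.

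The list is therefore a first-in, first-out queue. In particular, *the $i$-th repeat uses the edge of step $i$, and the cyclic order of the edges already in the list never changes.*

### 2.3 The longest transient

I bound $H=H(C)$ for every loop $C$ by the potential method of Holroyd and Propp [11]. The potential is the one used for pattern waiting times in [12].

Fix a node $z=z_1\dots z_M$ on $C$. Let $\chi_i(v)$ be 1 if $v$ ends in $z_1\dots z_i$ and 0 otherwise, with $\chi_0=1$. Define
$$\phi(v)=\sum_{i=1}^M2^i\chi_i(v),\qquad \delta(v,b)=\sum_{i=0}^{M-1}2^i\chi_i(v)(-1)^{b+z_{i+1}}.$$
If $v^b$ is the successor of $v$ under the bit $b$, then $\chi_{i+1}(v^b)=\chi_i(v)\mathbf 1[b=z_{i+1}]$. For $v\ne z$ this gives
$$\phi(v^b)-\phi(v)=1+\delta(v,b).$$
Sum along the walk up to time $H$. Two successive departures from a node cancel in $\delta$, so
$$H=\phi(\mu_H)-\phi(\mu_0)-\sum_{v\text{ odd}}\delta(v,b_v).\tag{5}$$
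Here the sum is over nodes left an odd number of times, and $b_v$ is the last exit from $v$. No node of $C$ contributes.

**Loops with at least two nodes.** Such a loop has a node beginning with 01 and a node beginning with 10. Choose as $z$ one that differs from $\mu_H$. Then $\phi(\mu_H)\le N-2$.

Since $z_1\ne z_2$, the terms $i=0,1$ of $\delta$ add up to $\pm1$. For $2\le i<M$ there are $2^{M-i}$ nodes with $\chi_i=1$, and at least one of them lies on $C$. Hence
$$H\le(N-2)+(N-2)+\sum_{i=2}^{M-1}2^i(2^{M-i}-1)=(M-1)N.$$

**Loops with one node.** By symmetry take $z=0^M$, so that $\phi(z)=2N-2$. For $0\le r<M$ there are $2^{M-r-1}$ nodes ending in exactly $r$ zeros, and they have $\delta(v,0)=2^{r+1}-1$. Each contributes at most this amount to (5), and at most 0 if its last exit is 0.

We may assume $H>M$. The last $M$ steps then leave one such node for each $r$, all by exit 0. Therefore
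$$H\le2N-2+\sum_{r=0}^{M-1}(2^{M-r-1}-1)(2^{r+1}-1)=(M-1)N+M+1.$$

**The bound is attained.** Start at $1^M$ with every exit 1 active. The only initial loop is at $0^M$. Let ${\rm wt}$ count the ones in a word, and give each edge $e$ the quota $\max({\rm wt}(e)-1,0)$.

At every node the incoming and outgoing quotas have the same sum. It is 0 at $0^M$ and $2\,{\rm wt}(v)-1$ at any other node $v$. The first $2\,{\rm wt}(v)-1$ departures from $v$ exactly fill the quotas of its exits, and the last of them uses exit 1.

Stop when the walker stands on a node whose departures are exhausted. No quota has been exceeded, so by balance this node is the starting node $1^M$. The unfilled quotas are then balanced as well.

If a node $v$ had a departure left, its exit 1 would have unfilled quota, so $v^1$ would also have a departure left. Iterating leads to $1^M$, a contradiction. All quotas are therefore filled, and the elapsed time is
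$$(M+1)N-(2N-1)=(M-1)N+1.$$
The node $0^M$ is still unvisited, and exit 0 is now active at every other node. Reaching $0^M$ takes exactly $M$ more steps. With (4), this completes the proof of (A).

For $M=2,3,4,5$ the maxima are $7,20,53,134$. The last is the first to exceed $2^{M+2}$.

## 3 Random tables: first appearances of words

From now on the initial state is uniformly random and $M$ is large. All constants in $O(\cdot)$ are absolute. Put
$$K=\lfloor N^{0.4}\rfloor,\qquad L=\lfloor N^{0.55}\rfloor,\qquad \ell=\lfloor N^{0.65}\rfloor,\qquad\varepsilon=N^{-1/50}.$$

Call a list of distinct edges $e_1,\dots,e_k$ *separated* if, for all $i,j$ (including $i=j$) and all $1\le d\le M/2$, the last $M+1-d$ bits of $e_i$ differ from the first $M+1-d$ bits of $e_j$. A single uniform edge is separated except with probability at most $N^{-1/2}$. This section proves the following statement.

**(D)** *For every separated list, the times $T(e_i)$ can be coupled with independent variables $U_i$, uniform on $\{1,\dots,m\}$, so that*
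$$P\Bigl(\max_i|T(e_i)-U_i|>3kL\Bigr)=O(k^2\varepsilon).\tag{6}$$

### 3.1 From tables to wirings

A *wiring* is a permutation $\pi$ of the edges such that $\pi e$ leaves the head of $e$. It consists of one binary choice at each node, and is the same thing as a nonsingular feedback shift register. The following correspondence is analogous to the one between rotor walks and mirror models in [8].

Choose a random edge $g$ entering $\mu_0$. Regard it as the first arrival at $\mu_0$, without counting it as used. At each node, let $\pi$ map the edge of first arrival to the initially active exit.

From $g$ and $\pi$ one can reconstruct the walk step by step, and hence the table. For fixed $g$, this is a bijection between the $2^N$ tables and the $2^N$ wirings. Thus *$g$ and $\pi$ are independent and uniform.*

After the first use of an edge $e$, the walker takes $\pi e$ whenever that edge is unused. At a new node this is the definition of $\pi$. At a node that has been left before, an unused exit is necessarily the active one. So a walker that enters an unused orbit of $\pi$ completes it without interruption.

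Write $g_i=\pi^ig$, let $w_i$ be its head, and let $g'_{i+1}$ be the exit of $w_i$ other than $g_{i+1}$. Suppose that the orbit of $g$ has more than $K$ edges. The walker first completes this orbit, beginning with $g_1$. Then, for $i=0,\dots,K-1$, it does two things:

1. If $g'_{i+1}$ is unused, it traverses the orbit of that edge and comes back to $w_i$.
2. It makes a repeat, which by Sec. 2.2 uses $g_{i+1}$.

Accordingly, define a list $\Lambda(\pi,g)$ as follows. Go through $g_1,g'_1,\dots,g'_K$, and append the orbit beginning at each of these edges unless it is already listed. The result contains every orbit through $w_0,\dots,w_{K-1}$. It consists of the edges used before the $K$-th repeat, in order of first use.

Let $R(e)\in\{1,\dots,m\}$ be the rank of $e$ among all edges in order of first use. For $e\in\Lambda$, the rank is its position in $\Lambda$, and
$$R(e)\le T(e)\le R(e)+K.\tag{7}$$

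### 3.2 Crossings of two trajectories

Fix a separated edge $e$, and let $u$ be a uniform edge independent of $\pi$. Call $(a,b)$ a *crossing* if the edges $e,\dots,\pi^ae,u,\dots,\pi^bu$ are all distinct, and $\pi^ae$ and $\pi^bu$ have the same head.

Let $X$ count crossings with $0\le a<p$ and $0\le b<q$. Here $(p,q)$ is $(L,L)$ or $(\ell,K)$, and $\lambda=pq/m$. I will show that
$$E|X/\lambda-1|=O(\varepsilon).\tag{8}$$
I will also show that, if $e'=e$ or the pair $e,e'$ is separated,
$$P(\pi^te=e'\text{ for some }0<t<\ell)=O(\varepsilon).\tag{9}$$

**Editing coin tosses.** Put $t_0=\ell+M+1$, and consider the times $t\in[0,\ell)\cup[t_0,t_0+\ell)$. Write both trajectories in one bit string $x$. The edge at time $t$ is $x_{t-M}\dots x_t$; it equals $\pi^te$ in the first range and $\pi^{t-t_0}u$ in the second. Let $v_t$ be its head. Call $t$ a *return* if $v_t=v_r$ at an earlier time $r$.

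Let $\xi_i=x_i$ for $i\le0$, and let $\xi_1,\xi_2,\dots$ be fair coin tosses. Exposing the wiring only when it is needed, we can take $x_i=\xi_i$, except that the bit following a return is dictated by the wiring already exposed. Call a bit *edited* if $x_i\ne\xi_i$. Since $\pi$ is injective,
$$v_r=v_t\text{ with different edges at }r,t\quad\Longrightarrow\quad x_{r+1}\ne x_{t+1}.\tag{10}$$

**Two unlikely events.** A pair of times $r<t$ is a *near match*, with shift $t-r$, if $\xi_{r-i}=\xi_{t-i}$ for all but at most two $i\in[0,M)$. The sums $\xi_{r-i}+\xi_{t-i}\bmod 2$ with $t-i\ge1$ are independent fair bits. A given pair is therefore a near match with probability $O(M^2)2^{-\min(t,M)}$.

Let $B_1$ be the event that some near match with $t>M/2$ satisfies
$$t-r\le3M,\quad\text{or}\quad r<M,\quad\text{or}\quad r=t_0,\quad\text{or}\quad t=t_0.$$
There are $O(M^2)$ candidates with $t<M$ and $O(M\ell)$ others. Hence
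$$P(B_1)=O(M^4N^{-1/2}+M^3\ell/N).$$

Let $B_2$ be the event that there are near matches $(r,t)$ and $(r',t')$ with $r,r'\ge M$, with $|t-t'|\le M+1$, and with different shifts, both larger than $3M$.

The $2M$ comparisons involved form two matchings between earlier and later positions, and these two sets of positions are disjoint. A circuit in their union would always go down by one shift and up by the other, which is impossible. The union is thus a forest on random bits, and the comparisons are independent (compare [10]). There are $O(M\ell^3)$ candidates, so
$$P(B_2)=O(M^5\ell^3/N^2).$$

Both probabilities are $O(\varepsilon)$. In the next two steps, assume that neither event occurs.

**Edits are isolated.** I claim that all the edges are distinct and that any two returns are more than $M$ apart. Let $t$ be the first time at which this fails. Up to position $t$, any $M+1$ consecutive bits contain at most one edit. Every coincidence of nodes up to time $t$ is therefore a near match.

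Suppose the edge at $t$ equals the edge at an earlier time $r$. By injectivity of $\pi$ and minimality of $t$, we have $r=0$, $r=t_0$ or $t=t_0$. This contradicts the separation of $e$ if $t\le M/2$, and gives $B_1$ otherwise.

So there are returns $t'<t\le t'+M$, say $v_t=v_{t-d}$ and $v_{t'}=v_{t'-d'}$. The first equality gives $x_{t'+1}=x_{t'+1-d}$. The second gives $x_{t'+1}\ne x_{t'+1-d'}$, by (10). Thus $d\ne d'$, and three cases remain.

- If $t'>M/2$, then $B_1$ or $B_2$ occurs.
- If $t'\le M/2<t$, then $d\le3M$ and $B_1$ occurs.
- If $t\le M/2$, the two coincidences give
$$x_{t'+1}=x_{t'+1-d}=x_{t'+1-d-d'}=x_{t'+1-d'},$$
which contradicts (10).

This proves the claim.

**Editing destroys no crossing.** Let $A$ be the set of words obtained by inverting the first bit of $\pi^ae$, for $0\le a<p$. Let $Y$ count the times $t=t_0+b$, with $0\le b<q$, for which $\xi_{t-M}\dots\xi_t\in A$. I claim that $X\ge Y$.

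Take such a $t$ and its index $a$. Then $(a,t)$ is a near match. Suppose a bit $x_{t'+1}$ with $t-M\le t'+1\le t$ is edited, because $v_{t'}=v_r$. Here $t'\ge t_0$. Since $B_1$ and $B_2$ fail, the near matches $(r,t')$ and $(a,t)$ have the same shift.

- If $t'+1>t-M$, then $x_{t-M}=x_{a-M}\ne\xi_{t-M}$. This is a second edit among $M+1$ consecutive bits.
- If $t'+1=t-M$, then (10) gives $x_{t-M}\ne x_{a-M}$. Hence $x_{t-M}=\xi_{t-M}$, and the bit is not edited.

Both cases are impossible. The word at time $t$ is therefore unedited, and $(a,b)$ is a crossing.

**Counting.** Now drop the assumption on $B_1$ and $B_2$, and condition on $\xi_1,\dots,\xi_\ell$, which determine $A$. Then $Y$ is a sum of $q$ indicators of mean $|A|/m$, and two of them are independent when more than $M$ apart. Its conditional variance is at most $(2M+1)\lambda$.

Outside $B_1\cup B_2$ we have $|A|=p$ and $X\ge Y$. Consequently
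$$E(\lambda-X)_+\le\lambda P(B_1\cup B_2)+\sqrt{(2M+1)\lambda}=O(\varepsilon\lambda),$$
since $\lambda\ge N^{0.05}/4$. Given $\pi$, each $\pi^bu$ is uniform, so $EX\le\lambda$. Thus $E|X-\lambda|\le2E(\lambda-X)_+$, which proves (8).

In (9), separation excludes $t\le M/2$. For larger $t$, outside $B_1\cup B_2$, the word $\xi_{t-M}\dots\xi_t$ must agree with $e'$ in all but at most one place. These probabilities add up to $O(MN^{-1/2}+M\ell/N)$, which proves (9).

Reversing all words turns $\pi^{-1}$ into a uniform wiring and preserves separation. So (8) also holds for *backward crossings*, defined with $\pi^{-1}$ and common tails.

### 3.3 Exchanging a given word with a random one

Take $p=q=L$. Choose one of the $X$ crossings uniformly and toggle the wiring at its common head, doing nothing if $X=0$. *This changes the law of $(\pi,u)$ by $O(\varepsilon)$ in total variation.*

To see this, note that neither trajectory uses the wiring at that node before the crossing, because the two entrances of the node are their last edges. The same pair $(a,b)$ is thus a crossing after the toggle. Toggling is an involution on triples $(\pi,u,\text{crossing})$, and it preserves the measure that gives each triple mass $P(\pi,u)/\lambda$. The actual mass is $P(\pi,u)/X$. The two measures differ in total by at most $E|X/\lambda-1|$, which also bounds $P(X=0)$. Now apply (8).

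Let $e_1,\dots,e_k$ be separated, and put $e=e_k$. Apply this operation, followed by its backward version, and call the resulting wiring $\pi^*$. Neither operation involves $g$, so the laws of $(\pi^*,g)$ and $(\pi,g)$ differ by $O(\varepsilon)$.

Except with probability $O(k\varepsilon)$, both toggles take place and the following conditions hold.

1. *The orbit of $g$ has more than $K$ edges.* Condition on $g$, which is separated except with probability $N^{-1/2}$, and use (9).

2. *The edges $e_1,\dots,e_k,u$ belong to $\Lambda(\pi,g)$.* Use (8) with $(p,q)=(\ell,K)$ and with $g$ as the uniform edge, conditioning on $u$ in the last case. A crossing means that the orbit passes through one of $w_0,\dots,w_{K-1}$.

3. *The edges $\pi^ie$ and $\pi^iu$ with $|i|\le L$ are all distinct and differ from $e_1,\dots,e_{k-1}$.* This follows from (9), from $2L<\ell$, and from the uniformity of $u$.

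4. *None of the edges $\pi^ie,\pi^iu$ with $|i|\le L$ touches $w_0,\dots,w_{K-1}$.* Given $\pi$ and $u$, each of these nodes is uniform. The failure probability is $O(KL/N)$.

By condition 3, the first toggle does not alter the backward trajectories of length $L$. Let $(a,b)$ and $(a',b')$ be the chosen forward and backward crossings. The two arcs
$$I=(\pi^{-a'}e,\dots,\pi^ae),\qquad J=(\pi^{-b'}u,\dots,\pi^bu)$$
have the same first node and the same last node. The orbits of $\pi^*$ are those of $\pi$ with $I$ and $J$ exchanged.

By condition 4, the edges $g_1,\dots,g_K,g'_1,\dots,g'_K$ are unchanged and lie outside both arcs. Hence $\Lambda(\pi^*,g)$ is $\Lambda(\pi,g)$ with the blocks $I$ and $J$ exchanged. Each block is shorter than $2L$. If $R^*$ denotes ranks for $(\pi^*,g)$, then
$$|R^*(e_k)-R(u)|\le2L,\qquad |R^*(e_i)-R(e_i)|\le2L\quad(i<k).$$

Given $(\pi,g)$, the rank $R(u)$ is exactly uniform. The last rank can therefore be replaced by an independent uniform variable, at the cost of a displacement $2L$ in each coordinate and a failure probability $O(k\varepsilon)$.

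Induction on $k$, composing the couplings, replaces all $k$ ranks with displacement $2kL$ and failure probability $O(k^2\varepsilon)$. Together with (7), this proves (D).

In particular, for integers $0\le t\le m$,
$$P\bigl(T(e_i)>t\text{ for all }i\bigr)=(1-t/m)^k+O(k^2\varepsilon),\tag{11}$$
because some $U_i$ lies within $3kL$ of $t$ only with probability $O(k^2L/m)$.

## 4 Random tables: transients and observers

### 4.1 Necklaces and their entrances

A *necklace* is a periodic bit sequence, taken up to shifts. Its length is its least period. There are at most $2^n/n$ necklaces of length $n$, and each loop with $n$ nodes corresponds to one of them. The cyclotomic identity states that
$$\prod_\gamma(1-y^{|\gamma|})=1-2y\qquad(0\le y<1/2),\tag{12}$$
where the product is over all necklaces. It follows by taking logarithms and sorting the $2^n$ cyclic words of length $n$ by least period.

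Put $n_0=\lfloor N^{1/200}\rfloor$ and $h=\lfloor M/2\rfloor$. A *family* $\Gamma$ is a set of necklaces, each of length at most $n_0$. Let $k(\Gamma)$ be their total length, and give $\Gamma$ the weight $2^{-k(\Gamma)}$. Then
$$W:=\sum_\Gamma2^{-k(\Gamma)}\le\exp\sum_{n\le n_0}\frac1n\le3n_0,\qquad \sum_\Gamma k(\Gamma)^2\,2^{-k(\Gamma)}\le2n_0^2W.\tag{13}$$
For the second bound, normalize the weights. Each necklace is then present independently, with probability at most $2^{-|\gamma|}$. So $k$ has mean at most $n_0$ and variance at most $n_0^2$.

Call $\Gamma$ *regular* if the $h$-bit windows at its $k(\Gamma)$ positions are all different. Its necklaces then describe disjoint loops. The other edges entering these loops are obtained by inverting the first bit of each loop edge. I call them the *entrances* of $\Gamma$.

*The entrances of a regular family are separated.* They have distinct heads. Suppose the last $M+1-d$ bits of one equal the first $M+1-d$ bits of another, or of itself, with $1\le d\le M/2$. The last $M-d\ge h$ bits of this overlap are unaltered necklace bits in both words, so they come from the same position. The preceding bit is unaltered in the first word and inverted in the second, a contradiction.

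*Irregular families have total weight $O(n_0^5N^{-1/4})$.* Such a family contains either a necklace with two equal windows, or two necklaces with a common window.

In the first case the length $n$ exceeds $h$, since otherwise the period would not be least. In a uniform cyclic word of length $n>h$, equality of two given windows imposes $h$ equations. Their graph consists of paths and of circuits of length at least 2, so at least $h/2$ of them are independent. Thus
$$P(\text{two given windows agree})\le2^{-h/2}=O(N^{-1/4}).\tag{14}$$

In the second case the two lengths add up to more than $h$. This is because sequences with periods $n$ and $n'$ that agree in $n+n'$ consecutive places coincide [13]. A given match then fixes at least $h/2$ bits of the longer word, and the same bound holds.

Summing over lengths and positions gives $O(n_0^4N^{-1/4})$. The rest of the family contributes a factor of at most $W$.

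### 4.2 Distribution of transient lengths

Fix an integer $t\le m$ with $s=t/m\ge N^{-1/250}$. Say that a necklace *survives* if it describes an initial loop not reached by time $t$. By (4), $\tau\le t$ means that no necklace survives.

**Short loops.** Whether the walker avoids a set of nodes does not depend on the table entries at those nodes. Consider a regular family of total length $k$. Its loops are initial with probability $2^{-k}$. They are avoided exactly when $\mu_0$ lies outside them and none of their entrances is used. By (11),
$$P(\text{all of }\Gamma\text{ survive})=2^{-k}\bigl[(1-s)^k+O(k^2\varepsilon)\bigr].$$
For an irregular family the probability is at most $2^{-k}$, since it vanishes unless the family consists of disjoint loops.

Inclusion–exclusion and (13) now give
$$P(\text{no necklace of length}\le n_0\text{ survives})
=\prod_{|\gamma|\le n_0}\Bigl[1-\Bigl(\frac{1-s}{2}\Bigr)^{|\gamma|}\Bigr]+O(n_0^3\varepsilon+n_0^5N^{-1/4}).\tag{15}$$
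By (12), the unrestricted product is exactly $s$. Truncation changes it by at most
$$\sum_{n>n_0}(1-s)^n/n\le e^{-sn_0}/s.$$

**Long loops.** For $n>n_0$, take a uniform cyclic word of length $n$, and form its entrances at $n_0$ consecutive positions. The separation argument of Sec. 4.1 involves only windows at $n_0+M$ consecutive positions, taken modulo $n$. By (14), these entrances are separated except with probability $O(n_0^2N^{-1/4})$.

A surviving loop has none of its entrances used. Each loop corresponds to $n$ cyclic words and is initial with probability $2^{-n}$. By (11), the expected number of surviving long loops is therefore at most
$$\sum_{n_0<n\le N}\frac1n\bigl[(1-s)^{n_0}+O(n_0^2\varepsilon)\bigr]=O\bigl(Me^{-sn_0}+Mn_0^2\varepsilon\bigr).\tag{16}$$

Since $sn_0\ge N^{1/1000}/2$, Eqs. (15) and (16) yield
$$P(\tau\le t)=s+O(N^{-1/200}).$$
Smaller values of $s$ are covered by monotonicity, with error $O(N^{-1/250})$. This proves (B).

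By (A), $\tau\le Mm$ always. The rare transients longer than $m$ thus do not affect the leading order of the mean, and $E\tau=(1+o(1))2^M$. Also by (A), $T_{\rm cov}/m$ converges to the uniform distribution on $[1,2]$.

### 4.3 Observers with a shorter memory

An observer with memory $M-j$ predicts that a pattern $\nu$ of that length will be followed by the same bit as last time. On the cycle, the appearances of $\nu$ correspond to the $2^{j+1}$ edges $\alpha\nu b$, where $\alpha$ has $j$ bits. Let $S_\nu$ be the fraction of cyclically consecutive pairs among them that have the same last bit. The success rate $S$ is the average of $S_\nu$ over $\nu$.

Choose $\nu$ and $\nu'$ uniformly, independently of each other and of the walk. Their $2^{j+2}$ edges are separated with probability $1-o(1)$, since each forbidden overlap imposes at least $M/2-j$ independent equations. By (D), their order of first use is asymptotically uniform over all orders.

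With probability $1-o(1)$, conditions 1 and 2 of Sec. 3.3 hold for these edges, and by (D) all of them have $T>K$. They are then all used before the $K$-th repeat, and none of them has been repeated by that time. By Sec. 2.2, their order of first use is also their cyclic order on the final cycle.

In a uniform arrangement of $2^j$ zeros and $2^j$ ones, two given places agree with probability $c=(2^j-1)/(2^{j+1}-1)$. A uniform order of both groups of edges induces independent uniform orders on the two groups. Hence
$$ES=ES_\nu\to c,\qquad ES^2=E(S_\nu S_{\nu'})\to c^2.$$
The variance of $S$ tends to zero, which proves (C).

## 5 Conclusion and outlook

The transient ends when the walker has found the last loop of initially inactive exits. A constant table delays this for about $M/2$ cycle lengths, and no table delays it longer. For a random table, the entrances of the loops are found at nearly independent uniform times, and the cyclotomic identity turns this into the uniform law seen in [1]. The same independence justifies the assumption behind the rates $1/3$ and $3/7$, and extends them to every fixed difference in memory.

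The exponent in (2) has not been optimized, and the bound is not informative at the sizes simulated in [1]. Equation (2) concerns the distribution function. It does not determine the individual probabilities $P(\tau=t)$ or the shape of the drop near $t=m$, and I leave both open.

## Appendix: Notation

| Symbol | Meaning |
|---|---|
| $M$, $N$, $m$ | memory length, number of nodes $2^M$, number of edges $2^{M+1}$ |
| $\mu_t$, $\tau$ | current node, transient length |
| $H(C)$ | first time on the loop $C$ |
| $T(e)$, $R(e)$ | time and rank of the first use of $e$ |
| $\pi$, $g$, $\Lambda$ | wiring, auxiliary initial edge, list of early orbits |
| $K$, $L$, $\ell$, $\varepsilon$ | scales fixed in Sec. 3 |
| $\gamma$, $\Gamma$, $n_0$ | necklace, family, length cutoff |
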